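\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ucat}{\operatorname{{\bf ucat}}}
\newcommand{\fcat}{\operatorname{{\bf fcat}}}
\newcommand{\pv}{\operatorname{PV}}
\newcommand{\test}{\operatorname{Test}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem*{convention}{Convention}
\newtheorem{question}{Question}

\title{The Unimodal Category of Morse Functions on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

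\begin{document}

\begin{abstract}
We determine the unimodal category of a generic Morse function $f:\RR^2\to[0,\infty)$. It is the least $n$ for which one can mark $n$ vertices of the Reeb tree of $f$ so that an explicit system of linear inequalities has a solution. We show that this number can be computed in polynomial time. For every Morse function with distinct critical values and connected positivity set, the unimodal category equals this number or exceeds it by one.

As an application, we prove the monotonicity conjecture of Baryshnikov and Ghrist for all Morse functions on the plane with distinct critical values, with no restriction on the topology of their superlevel sets.
\end{abstract}

\maketitle

\section{Introduction}

The unimodal category $\ucat(f)$ of a function $f:X\to[0,\infty)$ counts how many functions with contractible superlevel sets are needed to write $f$ as a sum. Baryshnikov and Ghrist \cite{bg} proposed it as a coordinate-free version of the number of components of a statistical mixture. Replacing sums by $\ell^p$-combinations gives invariants $\ucat^p(f)$ for $0<p\leq\infty$. Their paper computes $\ucat$ on the real line, leaves its computation on the plane open, and ends with the following conjecture.

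\begin{conjecture}[\cite{bg}, Conjecture 18]
For fixed $f$, the number $\ucat^p(f)$ is a nondecreasing function of $p\in(0,\infty]$.
\end{conjecture}

The invariant has since been computed on the circle by Govc \cite{govc} and on trees by Baryshnikov and Ghrist \cite{trees}. In the plane, the closest earlier result is due to Hickok, Villatoro and Wang \cite{hvw}; we follow the account of it in \cite{govc}. It concerns {\em nonresonant} functions, that is, Morse functions with distinct critical values, and it assumes that the Morse-Smale graph is a tree, so that no superlevel set has a hole. For these functions it determines $\ucat$, up to cases of equality, in terms of path values. Govc deduced the conjecture for the same class. He also disproved it for general continuous functions on $\RR^2$, using functions whose superlevel sets do have holes. More recently, Assif and Baryshnikov \cite{ab} obtained NP-hardness results for graphs and for piecewise linear functions on a triangulated square.

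In this paper we treat arbitrary nonresonant functions on the plane. We define a number $\fcat(f)$ by linear inequalities on the Reeb tree of $f$. After reducing to the case where $\{f>0\}$ is connected, we prove the following.
\begin{itemize}
\item We have $\ucat(f)=\fcat(f)$ unless the vector of critical values lies on one of finitely many hyperplanes determined by the tree. On these hyperplanes, $\ucat(f)$ is $\fcat(f)$ or $\fcat(f)+1$ (Theorem \ref{main}).
\item The number $\fcat(f)$ can be computed in polynomial time (Theorem \ref{poly}).
\item The monotonicity conjecture holds for every nonresonant function (Theorem \ref{monotone}).
\end{itemize}
This is consistent with the negative results above. The counterexamples of \cite{govc} have ridges of constant height, and the reduction of \cite{ab} starts from functions with many equal critical values.

Path values bound the summands from above. In the presence of holes one must also bound them from below, and the two kinds of bounds constrain each other. Our main point is that these constraints are generically the only ones. To prove this, we subtract one summand at a time. The summand follows its upper bound along one copy of the Reeb tree and its lower bound along a second copy. The remainder has a different Reeb tree, but it satisfies constraints of the same kind.

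\section{Preliminaries and Previously Known Results}

\subsection{Unimodal Category}

\begin{definition}[\cite{bg}]
A continuous function $u:X\to[0,\infty)$ is {\em unimodal} if it attains a positive maximum $M$ and $\{u\geq c\}$ is contractible whenever $0<c\leq M$. For $p<\infty$, let $\ucat^p(f)$ be the least $n$ such that $f^p=u_1^p+\dots+u_n^p$ with all $u_i$ unimodal. For $p=\infty$ we require $f=\max_i u_i$ instead. We abbreviate $\ucat^1$ to $\ucat$.
\end{definition}

Positive powers of unimodal functions are unimodal. Hence, for $0<p<\infty$ (compare \cite{bg,govc}),
\begin{equation}\label{powers}
\ucat^p(f)=\ucat(f^p)\qquad\text{and}\qquad\ucat^\infty(f)=\ucat^\infty(f^p).
\end{equation}

On the $2$-sphere, unimodality is a matter of connectedness. We count the empty set as connected. A {\em PL function} on a triangulated sphere is one that is linear on each simplex.

\begin{lemma}\label{sphere}
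Let $u:S^2\to[0,\infty)$ be continuous.
\begin{enumerate}
\item[(a)] If $u$ is unimodal, all the sets $\{u<c\}$ are connected.
\item[(b)] Let $u$ be PL. If every vertex is joined to one fixed vertex by an edge path along which $u$ does not decrease, all the sets $\{u\geq c\}$ are connected. If every vertex is joined to one fixed zero of $u$ by an edge path along which $u$ does not increase, all the sets $\{u<c\}$ are connected. If both conditions hold, $u$ is unimodal or identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact contractible set has trivial reduced \v Cech cohomology, so (a) follows from Alexander duality. In (b), each of the sets $\{u\geq c\}$ and $\{u<c\}$ deformation retracts to the subcomplex spanned by the vertices it contains. Finally, a nonempty proper connected subcomplex of $S^2$ with connected complement is contractible.
\end{proof}

\subsection{Nonresonant Functions and Reeb Trees}

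\begin{definition}
A nonzero continuous function $f:\RR^2\to[0,\infty)$ is {\em nonresonant} if it tends to $0$ at infinity, is smooth on $\Omega=\{f>0\}$, and has finitely many critical points in $\Omega$, all nondegenerate and with distinct values.
\end{definition}

Both compactly supported and everywhere positive functions are allowed, and $\Omega$ may have holes. Each component of $\Omega$ contains a local maximum, so there are finitely many components. A unimodal function has a connected positivity set, so every $\ucat^p$ is additive over these components.

\begin{convention}
From now on, $\Omega$ is assumed to be connected.
\end{convention}

For small $\epsilon>0$, the set $\{f\geq\epsilon\}$ is a sphere with holes, and the rest of $\Omega$ consists of one cylinder in each hole. Collapsing each component of $(\RR^2\cup\{\infty\})\setminus\Omega$ to a point therefore gives a sphere $S$, on which $f$ has finitely many zeros. Continuous functions $u$ with $0\leq u\leq f$ on $\RR^2$ and on $S$ correspond to each other and have the same positive superlevel sets. So we may work on $S$. Our induction also needs the PL analogues of these functions.

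\begin{definition}
Let $f:S\to[0,\infty)$ be a continuous function on a $2$-sphere with a finite nonempty set of zeros. We call $f$ {\em admissible} if it comes from a nonresonant function as above, or if it is PL and has the following properties:
\begin{itemize}
\item it is not constant on any edge;
\item at each vertex $p$ with $f(p)>0$, the function $f-f(p)$ changes sign $0$, $2$ or $4$ times around the link of $p$, in which case $p$ is an extremum, a regular point or a saddle, respectively;
\item its values at the extrema and saddles are distinct.
\end{itemize}
\end{definition}

Collapsing the components of the level sets of an admissible function gives a map $\pi:S\to T$ onto its {\em Reeb tree}. The leaves of $T$ are the zeros, maxima and minima; we never count zeros as minima. The other vertices are the saddles. A saddle has three neighbors, at least one higher and at least one lower. Each vertex is labeled by the value of $f$.

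The following classification is standard; see \cite{nicolaescu} for smooth functions on the sphere. We recall the argument, which applies equally to PL functions. It shows that $\ucat(f)$ depends only on the labeled Reeb tree, as already noted in \cite{bg}.

\begin{lemma}\label{classification}
If two admissible functions $f$ and $F$ have isomorphic labeled Reeb trees, then $f=F\circ\psi$ for some homeomorphism $\psi$.
\end{lemma}

\begin{proof}
Over a small neighborhood of a leaf lies a disc on which, in suitable topological coordinates, the function is strictly monotone in the radius. Over a small neighborhood of a saddle lies a pair of pants, on which the function is the height of a symmetric Y-shaped tube, possibly upside down. So the corresponding pieces for $f$ and $F$ are related by homeomorphisms preserving function values. Using the reflections of these models, we may assume that the homeomorphisms preserve orientation and match the boundary circles as the tree isomorphism prescribes. What remains are cylinders on which the function is the height. The homeomorphisms extend across them level by level, because any two orientation preserving homeomorphisms of a circle are isotopic.
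\end{proof}

\begin{notation}
We write $V$ for the vertex set of $T$ and $V_+$ for the set of vertices that are not zeros. We fix a zero $o$, the {\em root}. Paths in $T$ are simple, and $[v,w]$ is the path from $v$ to $w$. A {\em labeling} is a function $h:V\to[0,\infty)$ vanishing outside $V_+$, regarded as a vector in $\RR^{V_+}$. Examples are $f$ and the indicator function $\one$ of $V_+$. The {\em path value} \cite{hvw,govc} with respect to $h$ is $\pv(v,w)=\min_{[v,w]}h$.
\end{notation}

\section{Computing the Unimodal Category}

\subsection{Frames}

\begin{definition}
Let $h$ be a labeling and let $x=(x_1,\dots,x_n)$ be a list of vertices in $V_+$, not necessarily distinct, called {\em modes}. A {\em frame} for $(h,x)$ consists of functions $0\leq l_i\leq g_i$ on $V$, $i=1,\dots,n$, such that for every $i$:
\begin{enumerate}
\item[(F1)] $g_i$ is nonincreasing along every path starting at $x_i$, and $l_i$ is nondecreasing along every path starting at $o$;
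\item[(F2)] at every vertex,
\[
g_i+\sum_{j\neq i}l_j\ \leq\ h\ \leq\ l_i+\sum_{j\neq i}g_j.
\]
\end{enumerate}
We call $(h,x)$ {\em feasible} if it has a frame, and we write $K(x)\subseteq\RR^{V_+}$ for the set of all such $h$. The {\em frame category} $\fcat(f)$ is the least $n$ such that $f\in K(x)$ for some list $x$ of $n$ modes.
\end{definition}

One should think of $g_i$ and $l_i$ as the largest and smallest value of the $i$-th summand on a level curve. Condition (F2) says that each of these values is compatible with the ranges of the other summands. In constraint programming, a condition of this kind is called bounds consistency.

In any frame, $g_i\leq h$, and hence $g_i\leq\pv(x_i,\cdot)$. So a frame implies the path value inequality $h\leq\sum_i\pv(x_i,\cdot)$ of \cite{hvw,govc}. Note also that the zeros of $l_i$ span a subtree containing $o$. The choice $l_i=0$, $g_i=\pv(x_i,\cdot)$ satisfies (F1), and it satisfies (F2) wherever two of the path values equal $h$. Putting two modes at each vertex of $V_+$ therefore gives $\fcat(f)\leq2|V|$.

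The conditions on $(h,l,g)$ are homogeneous linear inequalities with integer coefficients. Eliminating $l$ and $g$ by the Fourier-Motzkin method \cite{schrijver} gives the following.

\begin{observation}\label{cone}
The set $K(x)$ is a rational polyhedral cone. Its non-interior points lie on finitely many rational hyperplanes through the origin. In particular, a point of $K(x)$ whose coordinates are linearly independent over $\QQ$ is an interior point.
\end{observation}

\begin{proposition}\label{descent}
Let $f$ be admissible. Suppose that $0\leq l_i\leq g_i$, $i=1,\dots,n$, are continuous functions on $S$ which satisfy {\em (F2)}, with $h=f$, at every point, and that all the sets $\{g_i\geq c\}$ and $\{l_i<c\}$ are connected. Then $\fcat(f)\leq n$. In particular, $\fcat(f)\leq\ucat(f)$.
\end{proposition}

\begin{proof}
For $v\in V$, let $\bar g_i(v)$ be the maximum of $g_i$ and $\bar l_i(v)$ the minimum of $l_i$ on $\pi^{-1}(v)$. Evaluating (F2) at the points where these are attained gives (F2) for $\bar l,\bar g$. If $w\in[v,v']$, every connected set meeting the fibers over $v$ and $v'$ also meets the fiber over $w$. Hence
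\begin{equation}\label{between}
\bar g_i(w)\geq\min\{\bar g_i(v),\bar g_i(v')\},\qquad \bar l_i(w)\leq\max\{\bar l_i(v),\bar l_i(v')\}.
\end{equation}
Both functions vanish outside $V_+$. If $x_i\in V_+$ maximizes $\bar g_i$, then \eqref{between} gives (F1). For the last claim, take $l_i=g_i=u_i$ for a unimodal decomposition $f=\sum u_i$ and use Lemma \ref{sphere}(a).
\end{proof}

\subsection{From Frames to Decompositions}

The following converse is the core of the paper.

\begin{theorem}\label{realization}
If $f$ is admissible and lies in the interior of $K(x_1,\dots,x_n)$, then $\ucat(f)\leq n$.
\end{theorem}

If $T$ is a single edge, $f$ is unimodal. This covers the case $n=1$: there $l_1=g_1=f$, so $f$ would be constant on any edge outside $[o,x_1]$. We may thus assume that $n\geq2$ and that no edge of $T$ joins two leaves.

We first build a model of $f$ which contains two copies of $T$. For later use, we allow the edges of $T$ to be subdivided by new vertices, labeled so that $f$ stays strictly monotone along each original edge.

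Draw $T$ in the plane. The edges at a vertex $v$ divide a neighborhood of $v$ into $\deg v$ {\em corners}. If $f(v)>0$, let $Y_v$ be the graph with two {\em poles} $v^-,v^+$ and one {\em middle vertex} for each corner at $v$, joined to both poles. If $v$ is a zero, let $Y_v$ be a single vertex, which serves as both poles and as the middle vertex.

For each edge of $T$, name its ends $v,w$ so that $v$ is not a leaf. Each of its two sides runs from a corner $c$ at $v$ to a corner $d$ at $w$. For each side, attach the quadrilaterals $v^-w^-dc$ and $v^+w^+dc$. If $w$ is a zero, these are triangles. Otherwise, cut them along the diagonals $cw^-$ and $cw^+$.

The poles $v^+$ span a copy $T^+$ of $T$, and the cells with sign $+$ form a disc, namely a thickening of $T^+$. The same holds for the sign $-$. The two discs meet along their common boundary, so we obtain a triangulated sphere $\Sigma$. For $f(v)>0$, the links of the vertices of $Y_v$ are as follows.
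\begin{itemize}
\item The link of a middle vertex consists of two paths from $v^-$ to $v^+$, one for each side of its corner. If that side lies along $vw$, the interior vertices of the path are either $w^-,d,w^+$ or just $d$, where $d$ is a middle vertex of $Y_w$.
\item The link of $v^\pm$ contains one arc for each neighbor $w$ of $v$. This arc is either $d,w^\pm,d'$ or just $w^\pm$, where $d,d'$ are middle vertices of $Y_w$. Consecutive arcs are separated by one middle vertex of $Y_v$.
\end{itemize}
Put $\sigma(v)=-1$ if $v$ is a maximum or a saddle with two higher neighbors, $\sigma(v)=0$ if $v$ is a zero, and $\sigma(v)=1$ otherwise.

\begin{lemma}\label{model}
Let $F$ be a PL function on $\Sigma$ which equals $f(v)$ at the middle vertices of each $Y_v$. Suppose that, whenever $f(v)>0$, the numbers $F(v^\pm)-f(v)$ have sign $\sigma(v)$ and are sufficiently small. Then $F$ is admissible and has the same labeled Reeb tree as $f$. Consequently $\ucat(F)=\ucat(f)$.
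\end{lemma}

\begin{proof}
If $vw$ is an edge with $f(v)<f(w)$, then $Y_v$ lies below the level $\frac12(f(v)+f(w))$ and $Y_w$ lies above it. In particular, $F$ is not constant on any edge of $\Sigma$.

Call a corner {\em turning} if its two sides both ascend or both descend. Extrema and saddles have exactly one turning corner, and subdivision vertices have none. A non-turning middle vertex has two sign changes on its link. By the choice of $\sigma$, a turning middle vertex is a maximum, a minimum or a saddle of $F$ according to the type of $v$.

Each pole has two sign changes as well. At an extremum, its link consists of an arc and a middle vertex, and these have opposite signs. At a subdivision vertex, there is one higher and one lower arc. At a saddle, the two arcs of equal sign are separated by the turning middle vertex, which has that same sign.

Finally, between $Y_v$ and $Y_w$ the level $\frac12(f(v)+f(w))$ is a single circle. These circles cut $\Sigma$ into pieces, one for each vertex of $T$, and each piece contains exactly the critical point or zero, if any, that this vertex prescribes. This identifies the Reeb tree, and Lemma \ref{classification} applies.
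\end{proof}

\begin{observation}\label{summand}
Let $l_i,g_i$ belong to a frame, and let $u$ be a PL function on $\Sigma$ with $u(v^-)=l_i(v)$, $u(v^+)=g_i(v)$ and $l_i(v)\leq u\leq g_i(v)$ on $Y_v$, for all $v$. Then $u$ is unimodal or zero. The same is true with the two signs exchanged.
\end{observation}

Indeed, from any vertex of $Y_v$ we can ascend within $Y_v$ to $v^+$ and then along $T^+$ to $x_i^+$. We can also descend to $v^-$ and then along $T^-$ to $o$. So Lemma \ref{sphere}(b) applies.

\begin{proof}[Proof of Theorem \ref{realization}]
We use induction on $n$, for all admissible functions at once.

{\bf The case $n=2$.} We do not subdivide $T$. For small $\epsilon>0$, the labeling $f+\epsilon\sigma-\epsilon\one$ lies in $K(x)$. The labeling $\epsilon\one$ has the frame $l_i=0$, $g_i=\epsilon\one$. Adding the two frames gives a frame for $h=f+\epsilon\sigma$ with $g_i-l_i\geq\epsilon$ on $V_+$. For $n=2$, condition (F2) reads $g_1+l_2=h=l_1+g_2$. Define PL functions $u_1,u_2$ by
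\[
(u_1,u_2)(v^+)=(g_1(v),l_2(v)),\qquad(u_1,u_2)(v^-)=(l_1(v),g_2(v)),
\]
and by $u_i=\frac12\big(l_i(v)+g_i(v)-\epsilon\sigma(v)\big)$ at the middle vertices of $Y_v$. Both are unimodal by Observation \ref{summand}. Their sum equals $f(v)+\epsilon\sigma(v)$ at the poles and $f(v)$ at the middle vertices. Lemma \ref{model} gives $\ucat(f)\leq2$.

{\bf The case $n\geq3$.} We proceed in four steps.

{\em Step 1: a strict frame.} For small $\epsilon>0$ we have $f-\frac32\epsilon\one\in K(x)$. The labeling $\frac32\epsilon\one$ has the frame $l_i=0$, $g_i=\epsilon\one$, because $\epsilon<\frac32\epsilon<(n-1)\epsilon$. Adding the two frames, we obtain a frame for $f$ such that, on $V_+$, all inequalities (F2) are strict and $l_i<g_i$.

For each saddle $v$, insert a new vertex next to $v$ on each of its three edges. Give it a label very close to $f(v)$ and the same values of all $l_i,g_i$ as $v$. Condition (F1) and the strict inequalities persist. Build $\Sigma$ from this subdivided tree.

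{\em Step 2: the last summand.} Let $u$ be the PL function equal to $l_n(v)$ at $v^-$, to $g_n(v)$ at $v^+$, and, if $f(v)>0$, to numbers close to $\frac12(l_n(v)+g_n(v))$ at the middle vertices of $Y_v$. It is unimodal by Observation \ref{summand}. Let $F$ be as in Lemma \ref{model} and put $H=F-u$. It suffices to prove that $\ucat(H)\leq n-1$.

From now on, $i$ and $j$ range over $1,\dots,n-1$. If $F(v^\pm)$ is close enough to $f(v)$, the strict inequalities of Step 1 give, whenever $f(v)>0$ and $c$ is a middle vertex of $Y_v$,
\begin{gather}
\sum_jl_j(v)<H(v^+)<H(c)<H(v^-)<\sum_jg_j(v),\label{order}\\
H(v^-)>g_i(v)+\sum_{j\neq i}l_j(v),\qquad H(v^+)<l_i(v)+\sum_{j\neq i}g_j(v).\label{room}
\end{gather}
In particular, $H$ vanishes only at the zeros of $F$. Away from these zeros, we may vary $F$ at each pole, and $u$ at each middle vertex, independently in an open interval. We choose these values so that the positive values of $H$ at the vertices of $\Sigma$ form a linearly independent family over $\QQ$.

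{\em Step 3: $H$ is admissible.} Only the number of sign changes needs checking. Let $c$ be a middle vertex of $Y_v$. Each of the two paths in its link starts above $H(c)$ and ends below it, and by \eqref{order} the function $H$ decreases along the interior vertices of the path. So there are two sign changes.

Next consider $v^-$. The middle vertices of $Y_v$ are lower than $v^-$, and the highest vertex of the arc belonging to a neighbor $w$ is its central vertex $w^-$. So the number of sign changes is twice the number of neighbors $w$ with $H(w^-)>H(v^-)$. This is at most $4$ if $\deg v\leq2$. If $v$ is a saddle, it has a neighbor $w$ with $f(w)<f(v)$, and $l_n(w)=l_n(v)$ by Step 1. Then $H(w^-)<H(v^-)$, so again there are at most $4$ sign changes. The argument for $v^+$ is the same with all inequalities reversed and $g_n$ in place of $l_n$.

{\em Step 4: a frame for $H$.} For a vertex $p$ of $Y_v$, put
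\[
g_i'(p)=\min\Big\{g_i(v),\,H(p)-\sum_{j\neq i}l_j(v)\Big\},\qquad
l_i'(p)=\max\Big\{l_i(v),\,H(p)-\sum_{j\neq i}g_j(v)\Big\}.
\]
These are the largest and the smallest value of the $i$-th coordinate on the polytope
\[
\Big\{z\in\prod_j[l_j(v),g_j(v)]\ \Big|\ \sum_jz_j=H(p)\Big\},
\]
which is nonempty by \eqref{order}, and is $\{0\}$ if $v$ is a zero. Therefore $0\leq l_i'\leq g_i'$. Evaluating the sum of the coordinates at points where the $i$-th one is extreme shows that $l',g'$ satisfy (F2) with $h=H$ at $p$. Extend $l_i',g_i'$ linearly over the simplices. The same inequalities then hold on all of $\Sigma$.

By \eqref{room}, we have $g_i'(v^-)=g_i(v)$ and $l_i'(v^+)=l_i(v)$. By \eqref{order}, both $g_i'$ and $l_i'$ are nondecreasing along each path $v^+,c,v^-$. So from any vertex of $Y_v$ we can go to $v^-$ and then along $T^-$ to $x_i^-$ without decreasing $g_i'$. We can also go to $v^+$ and then along $T^+$ to $o$ without increasing $l_i'$. Lemma \ref{sphere}(b) and Proposition \ref{descent} now give $\fcat(H)\leq n-1$.

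Thus the labeling of the Reeb tree of $H$ lies in a cone $K(x')$ with at most $n-1$ modes. By Step 2 and Observation \ref{cone}, it is an interior point. The inductive hypothesis gives $\ucat(H)\leq n-1$, and so $\ucat(f)=\ucat(H+u)\leq n$.
\end{proof}

\subsection{Widest Frames}

To apply Theorem \ref{realization} beyond the generic case, we need to find interior points of $K(x)$. Let $(h,x)$ be feasible. Its frames form a compact set, and we call a frame {\em widest} if it maximizes $\sum_{i,v}(g_i(v)-l_i(v))$.

We will use the following operation. Let $vw$ be an edge with $l_i(v)<l_i(w)$, and let $W$ be the set of vertices on the same side of this edge as $w$. Then $o\notin W$. For $k\neq i$ and $0<\epsilon\leq l_i(w)-l_i(v)$, a {\em transfer} subtracts $\epsilon$ from $l_i$ and adds $\epsilon$ to $g_k$ on $W$. No left-hand side in (F2) increases and no right-hand side decreases. The only requirement that can fail is (F1) for $g_k$ on the edge $vw$. It survives if $x_k\in W$, or if $g_k(w)<g_k(v)$ and $\epsilon$ is small. So in a widest frame,
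\begin{equation}\label{tight}
l_i(v)<l_i(w)\quad\Longrightarrow\quad x_k\notin W\ \text{ and }\ g_k(w)=g_k(v)\quad\text{for all }k\neq i.
\end{equation}

\begin{lemma}\label{widest}
A widest frame has the following properties.
\begin{enumerate}
\item[(a)] If $i\neq k$, then $l_i$ vanishes on $[o,x_k]$.
\item[(b)] If $l_j(v)=0$ for all $j\neq k$, then $g_k(v)=\pv(x_k,v)$.
\item[(c)] If $i\neq k$ and $s$ is a vertex minimizing $h$ on $[x_i,x_k]$, then $l_j(s)=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{tight} and $l_i(o)=0$.

For (b), the function $v\mapsto\min_{[x_k,v]}(h-\sum_{j\neq k}l_j)$ is at least $g_k$, and substituting it for $g_k$ gives a frame. So it equals $g_k$. Under the hypothesis of (b), each $l_j$ with $j\neq k$ vanishes at $v$ and at $x_k$, hence on $[x_k,v]$.

For (c), say the two modes are $x_1,x_2$. If $j\geq3$, then $l_j$ vanishes at both of them, hence at $s$. By symmetry, it remains to exclude $l_2(s)>0$. In that case, since $l_2(x_1)=0$, there is an edge $vw$ of $[x_1,s]$, directed towards $s$, with $0=l_2(v)<l_2(w)$. This edge separates $o$ from $x_2$, so all $l_j$ with $j\neq2$ vanish at $v$ and $w$. By \eqref{tight} and (b),
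\[
g_1(w)=g_1(v)=\pv(x_1,v)\geq h(s)\geq g_2(s)\geq g_2(w).
\]
Therefore $h(w)\leq\sum_{j\neq1}g_j(w)\leq\sum_{j\neq2}g_j(w)$. So replacing the single value $l_2(w)$ by $0$ gives a wider frame, a contradiction.
\end{proof}

\begin{lemma}\label{truncation}
Let $(l,g)$ be a widest frame for $(h,x)$ and let $t>0$. Then $(\min\{h,t\},x)$ has a frame which agrees with $(l,g)$ at every vertex where $h\leq t$.
\end{lemma}

\begin{proof}
Put $L=\sum_jl_j$. Choose functions $0\leq\tilde l_i\leq l_i$, nondecreasing away from $o$, whose sum is $\min\{L,t\}$. This can be done one edge at a time: if $vw$ leads away from $o$, the segment from the vector $\tilde l(v)$ to the vector $l(w)$ contains a point with the required sum. Put
\[
\tilde g_i=\min\Big\{g_i,\ t-\sum_{j\neq i}\tilde l_j\Big\}.
\]
By Lemma \ref{widest}(a), the sum in this formula vanishes on $[o,x_i]$. It is therefore nondecreasing away from $x_i$, and (F1) follows.

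In terms of $a_i=g_i-l_i$ and $e=h-L$, condition (F2) reads $a_i\leq e\leq\sum_{j\neq i}a_j$. At a vertex with $L>t$, the new values of $a_i$ and $e$ are all zero. At a vertex with $L\leq t$ we have $\tilde l=l$, and the new values are $\min\{a_i,t-L\}$ and $\min\{e,t-L\}$. In both cases they are nonnegative and (F2) holds. If $h\leq t$, then $a_i\leq e\leq t-L$, so nothing changes.
\end{proof}

\begin{corollary}\label{interior}
If $f$ is admissible and $f\in K(x)$, then the labeling $f^q$ lies in the interior of $K(x)$ for every $0<q<1$.
\end{corollary}

\begin{proof}
Let $t_1<\dots<t_m$ be the values of $f$ on $V_+$, and let $t_0=0$. Since the critical values are distinct, $m=|V_+|$ and the labelings $\min\{f,t_k\}$, $k=1,\dots,m$, form a basis of $\RR^{V_+}$. They lie in $K(x)$ by Lemma \ref{truncation}. Let $s_k$ be the slope of the chord of $t\mapsto t^q$ over $[t_{k-1},t_k]$, and let $s_{m+1}=0$. Then
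\[
f^q=\sum_{k=1}^m(s_k-s_{k+1})\min\{f,t_k\}\quad\text{on }V,
\]
and all coefficients are positive, because $t^q$ is strictly increasing and strictly concave.
\end{proof}

\subsection{Euclidean Plane}

\begin{theorem}\label{main}
Let $f:\RR^2\to[0,\infty)$ be nonresonant, with connected positivity set and Reeb tree $T$.
\begin{enumerate}
\item[(a)] There are finitely many rational hyperplanes through the origin of $\RR^{V_+}$, depending only on $T$ and $V_+$, such that
\[
\ucat(f)=\fcat(f)
\]
whenever the vector of critical values lies on none of them. In particular, equality holds if the critical values are linearly independent over $\QQ$.
\item[(b)] In all cases, $\fcat(f)\leq\ucat(f)\leq\fcat(f)+1$.
\item[(c)] In all cases, $\fcat(f)$ is the least $n$ such that $f$ is a uniform limit of sums of $n$ unimodal functions vanishing at infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
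For (a), take the hyperplanes of Observation \ref{cone} for all lists of at most $2|V|$ modes, and apply Proposition \ref{descent} and Theorem \ref{realization}.

For (b), let $f\in K(x)$, where $x$ has $n=\fcat(f)$ entries. Choose $\eta>0$ so that $\eta\sqrt f<f$ at all critical points. There is a smooth unimodal function $u$, compactly supported in $\Omega$, which equals $f-\eta\sqrt f$ at the critical points. To obtain it, take a tall radial bump in a small disc, choose distinct points where it has the required values, and carry them to the critical points by a compactly supported diffeomorphism of the connected surface $\Omega$.

Morse functions with distinct critical values are stable. So for small $\epsilon>0$, the function $f-\epsilon u$ is nonresonant, with positivity set $\Omega$ and Reeb tree $T$. Its vector of critical values is
\[
f-\epsilon\big(f-\eta\sqrt f\big)+O(\epsilon^2)=(1-\epsilon)f+\epsilon\big(\eta\sqrt f+O(\epsilon)\big).
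\]
By Corollary \ref{interior}, this is an interior point of $K(x)$ for small $\epsilon$. Hence $\ucat(f-\epsilon u)\leq n$. This proves (b), and it also shows that $f$ is a uniform limit of sums of $n$ unimodal functions.

Conversely, suppose that sums $f_k$ of $n'$ unimodal functions vanishing at infinity converge uniformly to $f$. As in Proposition \ref{descent}, take the maxima and minima of the summands of $f_k$ on the fibers of the fixed map $\RR^2\cup\{\infty\}\to T$. They satisfy \eqref{between}, and they satisfy (F2) up to an error of $\sup|f_k-f|$. A subsequence converges to a frame for $f$. So $\fcat(f)\leq n'$, which proves (c).
\end{proof}

\begin{example}
Fix $n\geq2$. Let the root be adjacent to a saddle $s$ of height $1$ with two ascending branches. The first branch has $n$ leaves, all maxima of height greater than $2n$, and its saddles have height less than $2$. The second is a volcano: it leads to a saddle of height $r$, the rim, whose other neighbors are a summit of height $M$ and a crater floor of height $b$. We claim that
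\[
\fcat(f)\leq n\quad\Longleftrightarrow\quad M\leq n\ \text{ and }\ b\geq n(r-n+1).
\]
In a frame with $n$ modes, the path value inequality forces one mode at each of the $n$ tall maxima. Then $g_i\leq1$ on the volcano, so $M\leq n$. By (F2), each $l_i$ is at least $r-n+1$ at the rim, and therefore also at the floor. This gives the second inequality, which path values do not detect.

Conversely, take $l_i=0$, $g_i=\pv(x_i,\cdot)$ at $s$ and at the saddles of the first branch. At $x_i$, take $l_i=g_i=f$ and let the other functions vanish. At the rim, take $l_i=\max\{0,r-n+1\}$ and $g_i=1$. At the summit and the floor, take $l_i=g_i=f/n$. The two inequalities make this a frame.

Now suppose that $M=n$ and $b\geq n(r-n+1)$. In a decomposition with $n$ summands, each summand would equal $1$ at the summit and be at least $1$ at a tall maximum. The saddle point over $s$ separates these points in $\{f\geq1\}$, so every summand would be at least $1$ there, which is impossible. Thus $\ucat(f)=\fcat(f)+1$, and the exceptional hyperplanes cannot be omitted.
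\end{example}

\subsection{Computation in Polynomial Time}

For given modes, feasibility is a linear program. The difficulty is that there are exponentially many lists of modes. Two lemmas allow us to search through them efficiently.

\begin{lemma}\label{uphill}
Feasibility is preserved when a mode is moved from a vertex $v$ to a neighbor $w\in V_+$ with $h(w)\geq h(v)$.
\end{lemma}

\begin{proof}
Let $x_1=v$ and take a widest frame, so that $l_j(v)=0$ for $j\neq1$. For each $j\neq1$ with $l_j(w)>0$, transfer the amount $l_j(w)$ from $l_j$ to $g_1$ across $vw$. Now $l_j(w)=0$ for all $j\neq1$, so we can raise $g_1(w)$ to $h(w)$ without violating (F2). Since $h(w)\geq h(v)\geq g_1(v)$, the new $g_1$ is nonincreasing away from $w$.
\end{proof}

Let $s$ be a vertex with $h(s)>0$, and let $A,B$ be distinct components of the subgraph spanned by $\{h>h(s)\}$, both adjacent to $s$. Let $(h_A,x_A)$ be obtained from $(h,x)$ by lowering $h$ to $h(s)$ on $B$ and moving all modes in $B$ to $s$. Define $(h_B,x_B)$ by doing the same to $A$.

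\begin{lemma}\label{split}
If $(h,x)$ is feasible, so are $(h_A,x_A)$ and $(h_B,x_B)$. The converse holds if $x_i\in A\cup\{s\}$ and $x_k\in B\cup\{s\}$ for some $i\neq k$.
\end{lemma}

\begin{proof}
Take a widest frame for $(h,x)$ and replace it on $B$ by the frame of Lemma \ref{truncation} with $t=h(s)$. The two frames agree at the vertices outside $B$ that are adjacent to $B$. Since (F1) can be checked edge by edge, we obtain a frame for $(h_A,x)$. The labeling $h_A$ is constant on $B\cup\{s\}$, so Lemma \ref{uphill} lets us move the modes in $B$ to $s$. The same argument applies to $(h_B,x_B)$.

Conversely, take widest frames for $(h_A,x_A)$ and $(h_B,x_B)$. The path value from the $j$-th mode to $s$ is the same in both pairs. By Lemma \ref{widest}(c) and (b), the two frames therefore agree at $s$. Use the second on the component of $T\setminus\{s\}$ containing $B$, and the first elsewhere. For each edge, the pair used there has every mode on the same side of that edge as $(h,x)$ does. So the result is a frame for $(h,x)$.
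\end{proof}

\begin{theorem}\label{poly}
Given the Reeb tree of a nonresonant function $f$ with rational critical values, $\fcat(f)$ can be computed in time polynomial in the size of the input.
\end{theorem}

The algorithm and the proof are given in Appendix \ref{algorithm}.

\section{The Monotonicity Conjecture}

Finite exponents are handled by Corollary \ref{interior}. For $p=\infty$ we need one more comparison.

\begin{proposition}\label{infinity}
If $f$ is nonresonant, then $\fcat(f)\leq\ucat^\infty(f)$.
\end{proposition}

\begin{proof}
Let $f=\max\{u_1,\dots,u_n\}$ with $u_i$ unimodal. Let $z_i\in S$ maximize $u_i$, and let $x_i$ be a maximum of $T$ reached from $\pi(z_i)$ by an ascending path.

Fix $v\in V_+$ and let $C$ be the component of $\{f\geq f(v)\}$ containing $\pi^{-1}(v)$. The connected sets $\{u_i\geq f(v)\}$ have union $\{f\geq f(v)\}$. If the $i$-th one meets $C$, it lies in $C$, so $z_i\in C$ and $\pv(x_i,v)=f(v)$. In particular, every maximum carries a mode.

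Suppose that only one of these sets meets $C$. Then $C\cap\{f\geq c\}=\{u_i\geq c\}$ is contractible or empty for every $c\geq f(v)$. This is impossible unless $v$ is a maximum:
\begin{itemize}
\item at a saddle with two higher neighbors, this set is disconnected for $c$ slightly above $f(v)$;
\item at a saddle with two lower neighbors, it separates $S$ for $c=f(v)$;
\item at a minimum, it separates that minimum from $o$ for $c$ slightly above $f(v)$.
\end{itemize}

So at every saddle and every minimum, two of the path values equal $f$. Hence $l_i=0$, $g_i=\pv(x_i,\cdot)$ satisfies (F2) except possibly at maxima carrying exactly one mode $x_i$. At such a leaf, put $l_i=g_i=f$ and $l_j=g_j=0$ for $j\neq i$ instead. This preserves (F1) and gives a frame.
\end{proof}

\begin{theorem}\label{monotone}
For every nonresonant function $f:\RR^2\to[0,\infty)$ and all $0<p_1<p_2\leq\infty$,
\[
\ucat^{p_1}(f)\leq\ucat^{p_2}(f).
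\]
\end{theorem}

\begin{proof}
By additivity, our convention that $\Omega$ is connected is no restriction. All positive powers of $f$ are nonresonant and have the same tree. Suppose first that $p_2<\infty$, and let $f^{p_2}\in K(x)$ with $\fcat(f^{p_2})$ modes. By Corollary \ref{interior} with $q=p_1/p_2$, the labeling $f^{p_1}$ is an interior point of $K(x)$. Theorem \ref{realization} and Proposition \ref{descent} give
\[
\ucat(f^{p_1})\leq\fcat(f^{p_2})\leq\ucat(f^{p_2}).
\]
If $p_2=\infty$, the first of these inequalities, applied with the exponent $2p_1$, and Proposition \ref{infinity} give
\[
\ucat(f^{p_1})\leq\fcat(f^{2p_1})\leq\ucat^\infty(f^{2p_1}).
\]
In both cases we conclude by \eqref{powers}.
\end{proof}

\section{Conclusions}

For generic Morse functions, the unimodal category on the plane has an exact description and an efficient algorithm, as it does on the line. It was shown in \cite{govc} that a nonresonant counterexample to monotonicity would need cycles in its superlevel sets. By Theorem \ref{monotone}, cycles are not enough: among Morse functions with finitely many critical points that vanish at infinity, a counterexample must have a repeated critical value.

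Two questions remain open. On the exceptional hyperplanes, Theorem \ref{main} leaves two possible values for $\ucat(f)$.

\begin{question}
Can one decide between these two values in polynomial time?
\end{question}

Our construction uses both that the Reeb graph is a tree and that contractibility can be tested by the connectedness of a set and of its complement.

\begin{question}
Does monotonicity hold for nonresonant functions on surfaces of higher genus, or on $\RR^m$ for $m\geq3$?
\end{question}

\appendix

\section{Algorithm for the Plane}\label{algorithm}

Let $N=|V|$. A {\em region} is a component of the subgraph of $T$ spanned by $\{f>t\}$ for some $t\geq0$. For example, $V_+$ is a region. An {\em instance} $(h,y,R,k)$ consists of a region $R$, a labeling $h\leq f$ equal to $f$ on $R$, a list $y$ of fixed modes outside $R$, and an integer $0\leq k\leq2N$. It is {\em solvable} if $k$ modes in $R$ can be added to $y$ so that the resulting list is feasible for $h$.

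More generally, a {\em solution with $d$ spare modes} is a feasible list obtained by adding $k-d$ modes in $R$ and $d$ modes at a single vertex $r\in V_+\setminus R$ adjacent to $R$. By Lemma \ref{uphill}, spare modes can be moved into $R$. So an instance with such a solution is solvable.

If $|R|>1$, let $s$ be the lowest vertex of $R$. Then $R\setminus\{s\}=A\sqcup B$ with $|A|\leq|B|$, where $B$ is a region and $A$ is a region or empty. If $A\neq\emptyset$, define for $0\leq a,b\leq k$ the instances
\[
I_A(a)=(h_A,\ y+(k-a)s,\ A,\ a),\qquad I_B(b)=(h_B,\ y+(k-b)s,\ B,\ b),
\]
where $y+ms$ denotes $y$ together with $m$ modes at $s$. A solution of $I_A(a-d)$ is a solution of $I_A(a)$ with $d$ spare modes. In particular, solvability of $I_A(a)$ is monotone in $a$.

The plan is to give the smaller side $A$ as few modes as possible and to pass the rest to $B$. Nested exact binary searches would not give a polynomial bound, so we use a tolerance $\rho$, with $0<\rho\leq2N$, and run the early steps of each search with a large tolerance. The procedure $\test(h,y,R,k;\rho)$ is as follows.

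\begin{enumerate}
\item By linear programming, try all ways of adding $k$ modes that occupy at most two vertices of $R$. If one is feasible, accept. Otherwise, if $k\leq2$ or $|R|=1$, reject.
\item If $A=\emptyset$, return $\test(h,y,B,k;\rho)$.
\item If $\test(h,y,A,k;\rho)$ accepts, accept.
\item If $I_A(0)$ is solvable, which is a single linear program, return $\test(h,y,B,k;\rho)$.
\item Set $\alpha=0$ and $\beta=k$. While $\lambda=\beta-\alpha$ exceeds $\rho|A|+1$, put $a=\alpha+\lceil\lambda/2\rceil$ and run $\test\big(I_A(a);\lambda/(4|A|)\big)$. If it accepts, set $\beta=a$. Otherwise, set $\alpha=a-\lfloor\lambda/4\rfloor$.
\item If $\beta=k$, reject. Otherwise, return $\test(I_B(k-\beta);\rho)$.
\end{enumerate}

Each iteration of step 5 has $\lambda\geq2$, keeps $0\leq\alpha<\beta\leq k$, and multiplies $\lambda$ by at most $\frac34$.

\begin{proposition}\label{correct}
If $\test(h,y,R,k;\rho)$ accepts, the instance is solvable. If the instance has a solution with $d\geq\lfloor\rho|R|\rfloor$ spare modes, the procedure accepts.
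\end{proposition}

\begin{proof}
We prove both claims by induction on $|R|$. By the inductive hypothesis, the following hold throughout step 5: the instance $I_A(\alpha)$ is not solvable, and either $\beta=k$ or $I_A(\beta)$ is solvable.

Acceptance in steps 1--4 clearly gives a solution. Upon acceptance in step 6, both $I_A(\beta)$ and $I_B(k-\beta)$ are solvable and $1\leq\beta\leq k-1$, so Lemma \ref{split} gives a solution.

Now take a solution with $d\geq\lfloor\rho|R|\rfloor$ spare modes at $r$. If $k\leq2$, if $|R|=1$, or if at most one mode lies in $R$, then moving the spare modes into $R$ shows that step 1 accepts. So assume that none of these holds. By Lemma \ref{uphill}, we may assume that no mode lies at $s$. Let $a_0$ and $b_0$ be the numbers of modes in $A$ and $B$. Then $a_0+b_0\geq2$ and $a_0+b_0+d=k$.

Take a widest frame. If a spare mode $x_i=r$ satisfies $l_j(s)=0$ for all $j\neq i$, then $g_i(s)=\pv(r,s)=h(r)$ by Lemma \ref{widest}(b). So $g_i$ is constant on $[r,s]$, and the mode can be moved to $s$ without changing the frame. We use this in both of the following cases.

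{\bf Case 1:} all the modes in $R$ lie in one set $X\in\{A,B\}$. We claim that $(h,y,X,k)$ has a solution with $d$ spare modes. This is clear if $d=0$ or if $r$ is adjacent to $X$. Otherwise, $s$ lies between $r$ and $X$. Let $x_i$ be spare and $j\neq i$. By Lemma \ref{widest}(a), the function $l_j$ vanishes at $r$ and, since $X$ contains two modes, at some vertex of $X$. Hence $l_j(s)=0$. So the spare modes can be moved to $s$, which proves the claim.

If $X=A$, step 3 accepts. If $X=B$ and $A=\emptyset$, step 2 accepts. If $X=B$ and $A\neq\emptyset$, there is a solution with all $k$ modes in $B$. Then $I_A(0)$ is solvable by Lemma \ref{split}, and the procedure accepts in step 4 at the latest.

{\bf Case 2:} $a_0,b_0\geq1$. By Lemma \ref{widest}(c), all $l_j$ vanish at $s$, so we may move the spare modes to $s$. By Lemma \ref{split}, both $I_A(a_0)$ and $I_B(b_0)$ are solvable.

If $I_A(0)$ is solvable, the converse part of Lemma \ref{split} shows that the list stays feasible when the $a_0$ modes in $A$ are moved to $s$ as well. Then $(h,y,B,k)$ has a solution with $a_0+d$ spare modes, and the procedure accepts in step 4 at the latest.

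Otherwise, unless the procedure has already accepted, it runs step 5. At the end of this step we have $\alpha<a_0$, and hence $\beta\leq a_0+\lfloor\rho|A|\rfloor$. Therefore
\[
(k-\beta)-b_0\geq d-\lfloor\rho|A|\rfloor\geq\lfloor\rho|B|\rfloor.
\]
So $\beta<k$, and a solution of $I_B(b_0)$ is a solution of $I_B(k-\beta)$ with at least $\lfloor\rho|B|\rfloor$ spare modes. Step 6 accepts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Since $|V_+|<N$, Proposition \ref{correct} shows that $\test(f,\emptyset,V_+,k;1/N)$ accepts exactly when $f$ has a frame with $k$ modes. So $\fcat(f)$ is the least $k\in\{1,\dots,2N\}$ for which it accepts.

We claim that a call with region $R$ and tolerance $\rho$ generates at most $2N|R|^5/\rho$ calls, itself included. The values of $\lambda$ in step 5 all exceed $\rho|A|$, and each is at most $\frac34$ of the previous one. So the reciprocals of the tolerances $\lambda/(4|A|)$ add up to at most $16/\rho$, and all these tolerances are at most $2N$. Apart from step 5, there is at most one call on $A$ and one on $B$, both with tolerance $\rho$. By induction, and since $2N/\rho\geq1$, the total is at most
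\[
\frac{2N}{\rho}\big(1+17|A|^5+|B|^5\big)\leq\frac{2N}{\rho}\big(1+|A|+|B|\big)^5=\frac{2N|R|^5}{\rho},
\]
where we used that $(a+b)^5\geq31a^5+b^5$ for $0\leq a\leq b$.

Thus each value of $k$ requires at most $2N^7$ calls. Each call solves $O(N^3)$ linear programs with $O(N^2)$ variables and constraints, whose coefficients are $0,\pm1$ and whose constant terms are $0$ or, up to sign, critical values of $f$. Such programs can be solved in polynomial time \cite{schrijver}.
\end{proof}

\end{document}
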